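\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\qRel}{\mathbf{qRel}}
\newcommand{\qSet}{\mathbf{qSet}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{Axioms for the category of quantum sets and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
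Quantum sets and their binary relations are known to form a dagger compact category. We characterize this category, among all dagger compact categories, by six independent axioms that mention neither vector spaces nor numbers. The first four axioms are classified completely: apart from the trivial category, their models are the category of ordinary relations and the categories of quantum relations over preordered fields. The fifth axiom is a compactness principle that forces the field to be real or complex, and the sixth selects the complex field. The covering law and the finite-dimensionality of atoms are proved rather than assumed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the category $\qRel$ of quantum sets and binary relations, which was introduced by Kornell \cite{K20} on the basis of Weaver's quantum relations \cite{W}. A quantum set is a set of nonzero finite-dimensional complex Hilbert spaces, its atoms, and a binary relation assigns a subspace of operators to each pair of atoms. The basic theorem about this category is that it is dagger compact, with biproducts \cite[Theorem 3.6, Remark 3.7]{K20}. Functions are defined in terms of this structure, and they form a category $\qSet$ that is dual to the category of hereditarily atomic von Neumann algebras \cite[Theorem 7.4]{K20}.

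We strengthen the basic theorem to a characterization. Jen\v ca and Lindenhovius have named an axiomatization of $\qRel$ as a goal \cite[section 1]{JL}, and to my knowledge, none has been given. The methods that axiomatize the category of Hilbert spaces do not apply directly. The monoidal unit of $\qRel$ has only two endomorphisms, so the complex numbers are not present as scalars. The unit is not a separator, so morphisms cannot be recognized by their action on states. Finally, the atoms are finite-dimensional, so Sol\`er's theorem cannot identify the field.

\subsection{the axioms}
Let $(\C,\otimes,I,\dagger)$ be a locally small dagger compact category. In the presence of a zero object, a \emph{dagger kernel} is a kernel $k$ such that $k^\dagger k=\id$, and a \emph{dagger biproduct} is a coproduct whose inclusions satisfy $\iota_j^\dagger\iota_j=\id$ and $\iota_i^\dagger\iota_j=0$ for $i\neq j$. A \emph{point} of an object $X$ is a dagger kernel $I\to X$. An object is \emph{indecomposable} if it is nonzero and is not a dagger biproduct of two nonzero objects. In $\qRel$, the indecomposable objects are the quantum sets with one atom, and a point is a line in an atom.

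\begin{enumerate}[(A)]
\item There is a zero object, and each set-indexed family of objects has a dagger biproduct.
\item Each morphism has a dagger kernel.
\item Two morphisms $X\to I$ that annihilate the same morphisms, i.e., that have the same kernel, are equal.
\item If $r\colon X\to X$ satisfies $rp=p$ for each point $p$ of $X$, then $r=\id_X$.
\item Let $(X_j)_{j\in J}$ be indecomposable objects, and let $r_{ij}\colon X_j\to X_i$ be morphisms. If the equations $p_i^\dagger r_{ij}p_j=0$, for $i,j\in J_0$, have a solution in points $p_j$ of $X_j$ for each finite $J_0\subseteq J$, then they have such a solution for $J_0=J$.
\item Each automorphism of an indecomposable object fixes a point, and some indecomposable object has more than one point.
\end{enumerate}

Axioms (C) and (D) are weak substitutes for the assumption that $I$ is a separator. Axiom (E) is a compactness principle in the manner of the de Bruijn--Erd\H os theorem \cite{BE} and of Mycielski's equational compactness \cite{My}.

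\begin{theorem}\label{main}
A locally small dagger compact category is equivalent to $\qRel$ if and only if it satisfies axioms \textup{(A)--(F)}. None of these six axioms follows from the other five.
\end{theorem}

We obtain this theorem from a classification of the models of fewer axioms. The categories $\qRel(K,P)$ are defined in section \ref{models}, and $\Rel$ is the category of sets and relations.

\begin{theorem}\label{classification}
Let $\C$ be a locally small dagger compact category whose unit is not a zero object.
\begin{enumerate}
\item $\C$ satisfies \textup{(A)--(D)} if and only if it is equivalent to $\Rel$ or to $\qRel(K,P)$ for a preordered field $(K,P)$. The latter is then unique up to isomorphism.
\item $\C$ satisfies \textup{(A)--(E)} if and only if it is equivalent to $\Rel$, to $\qRel(\RR,\RR_+)$, or to $\qRel(\CC,\RR_+)=\qRel$.
\end{enumerate}
\end{theorem}

Biproducts determine the order on morphisms. Thus, in any model of (A)--(F), the morphisms $f$ with $f^\dagger f\geq\id$ and $ff^\dagger\leq\id$ form a category that is equivalent to $\qSet$, and hence dual to the category of hereditarily atomic von Neumann algebras. This characterizes $\qSet$ through its relations; we do not give axioms for $\qSet$ in its own language.

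\subsection{connection to earlier work}
The closest precedents are Kornell's axioms for $\Rel$ \cite{K25} and the work of Jen\v ca and Lindenhovius \cite{JL}, who derive the orthomodularity of hom-sets in dagger quantaloids with dagger kernels. Both build on Heunen and Jacobs \cite{HJ}, and section \ref{states} consists mostly of arguments from these three papers. The category of Hilbert spaces was axiomatized by Heunen and Kornell \cite{HK} using Sol\`er's theorem \cite{So}. Di Meglio and Heunen \cite{DH} treated finite-dimensional Hilbert spaces and contractions, obtaining the real numbers from colimits. In those categories, the field is recovered from the scalars.

We recover the field from projective geometry instead, as in the quantum logic tradition \cite{Pi,MM,SV}. That tradition postulates the covering law. Its counterpart in operational reconstructions of quantum theory is the postulate that pure processes compose \cite{CDP,T20}; Tull relates the two conditions in \cite[chapter 4]{T19}. Here, the covering law is a consequence of the monoidal structure (Theorem \ref{covering}).

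\subsection{summary of contents}
Section \ref{models} describes the models. Sections \ref{states}--\ref{indecomposables} show that the states of an indecomposable object form a projective geometry. Section \ref{coordinates} coordinatizes the geometries of finite rank over a single field, compatibly with all the structure, and section \ref{finite} shows that there are no others. Section \ref{compactness} identifies the field, and section \ref{independence} proves independence. The appendix states two classical theorems and proves an elementary lemma.

\subsection{notation and terminology}
An \emph{equivalence} is a full and faithful dagger functor that is strong symmetric monoidal, with unitary coherence morphisms, and that reaches every object up to a unitary. We assume the axiom of global choice. We usually suppress associators and unitors. The unit and counit of a dual are $\eta_X\colon I\to X^*\otimes X$ and $\varepsilon_X\colon X\otimes X^*\to I$, and the \emph{name} of $r\colon X\to Y$ is $\name r=(\id\otimes r)\eta_X$. Recall that $r\mapsto\name r$ is bijective and that $\name r^\dagger\name s=\Tr(r^\dagger s)$. An element of a lattice is \emph{minimal} if it is minimal among the nonzero elements. We write $\Sub(V)$ for the lattice of subspaces of a vector space $V$, and $L(V,W)$ for the space of linear maps.

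\section{Quantum sets over a preordered field}\label{models}

\begin{definition}
A \emph{preordered field} $(K,P)$ is a field $K$ with a possibly trivial involution $\lambda\mapsto\bar\lambda$, and a set $P$ of self-adjoint elements that is closed under addition and multiplication, contains each $\bar\lambda\lambda$, and does not contain $-1$. An \emph{inner product space} is a finite-dimensional $K$-vector space with a Hermitian form such that $\ip vv\in P\setminus\{0\}$ for all $v\neq0$.
\end{definition}

If $0\neq a\in P$, then $a^{-1}=a\cdot\overline{a^{-1}}a^{-1}\in P$. Hence $P\cap-P=\{0\}$, and $K$ has characteristic zero. Write $\langle a_1,\dots,a_n\rangle$ for $K^n$ with the diagonal form that has these entries. Up to isometry, the inner product spaces are those with all $a_i\in P\setminus\{0\}$. They are closed under subspaces, orthogonal sums, tensor products and duals, and they form a dagger compact category.

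\begin{definition}
An object of $\qRel(K,P)$ is a set-indexed family of nonzero inner product spaces, its \emph{atoms}. A morphism $r\colon(X_j)\to(Y_i)$ is a family of subspaces $r_{ij}\leq L(X_j,Y_i)$. Composition is given by $(sr)_{lj}=\mathrm{span}\{gf\mid f\in r_{ij},\,g\in s_{li}\text{ for some }i\}$. The monoidal product is $(X_j\otimes Y_i)_{j,i}$ on objects and is spanned by tensor products on morphisms. The dagger and the dual are taken atomwise.
\end{definition}

For $(\CC,\RR_+)$, this is the category $\qRel$ of \cite{K20}, with families in place of sets.

\begin{proposition}\label{sound}
The categories $\Rel$ and $\qRel(K,P)$ are dagger compact and satisfy \textup{(A)--(D)}.
\end{proposition}

\begin{proof}
For $\Rel$, this is clear. In $\qRel(K,P)$, the structural morphisms are spanned atomwise by those of inner product spaces, and they inherit their equations. Disjoint unions are dagger biproducts. Given $r$ out of $(X_j)$, let $N_j\leq X_j$ be the common kernel of all operators in all $r_{ij}$. We have $rs=0$ if and only if all the operators of $s$ have ranges in the $N_j$, so the inclusions of the nonzero $N_j$ span a dagger kernel of $r$. A subspace of $X_j^*$ is determined by its annihilator, which gives (C). An object is isomorphic to $I$ if and only if it consists of one line, and it is then unitarily isomorphic to $I$. Hence the points are the lines in the atoms. If $r$ fixes each point, then $r_{ij}=0$ for $i\neq j$, and $r_{jj}$ is a nonzero space of operators that preserve each line. Thus $r=\id$.
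\end{proof}

\section{States and projections}\label{states}

From here to the end of section \ref{finite}, $\C$ satisfies (A)--(D), and $I\neq0$.

Biproducts provide a sum for each family of parallel morphisms. Sums are associative, and they are preserved by composition, by $\dagger$, and by $\otimes$ \cite[section 2]{JL}. If $r+s=0$, then $r=r+\sum_\NN(s+r)=\sum_\NN(r+s)=0$.

\begin{lemma}
Each nonzero object has a point, and $\C(I,I)=\{0,1\}$. Each hom-set is a complete lattice whose joins are its sums.
\end{lemma}

\begin{proof}
If $X$ has no points, then $0=\id_X$ by (D). Suppose that a scalar $s$ has a nonzero kernel $k$, and let $p$ be a point of its domain. The scalar $kp$ satisfies $(kp)^\dagger kp=1$, so it is invertible, and $s=0$. Thus each nonzero scalar has zero kernel and equals $1$ by (C). A nonempty sum of copies of $1$ is nonzero, so it is $1$. Tensoring with $r$, we find that a nonempty sum of copies of $r$ is $r$. Hence $r+s=s$ defines an order $r\leq s$ whose joins are the sums.
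\end{proof}

We write $\St(X)=\C(I,X)$ for the lattice of \emph{states} and $\top=\top_X$ for its greatest element. By \cite[section 2]{HJ}, dagger kernels are closed under composition, and the dagger kernels into $X$, up to isomorphism, form an orthomodular lattice with $k^\perp=\ker(k^\dagger)$.

\begin{lemma}\label{kernels}
The map $k\mapsto k\top$ is an order isomorphism from the dagger kernels into $X$ onto $\St(X)$. Thus $\St(X)$ is a complete orthomodular lattice, in which $a\perp b$ if and only if $a^\dagger b=0$. Its minimal elements are the points, and each state is a join of pairwise orthogonal points.
\end{lemma}

\begin{proof}
A point $p$ in the kernel of $\top^\dagger$ would satisfy $1=p^\dagger p\leq\top^\dagger p=0$. Hence
\begin{equation}\label{top}
\top^\dagger s=0\;\Rightarrow\;s=0,\qquad s\top=0\;\Rightarrow\;s=0,
\end{equation}
and so $\ker((k\top)^\dagger)=k^\perp$. The map $a\mapsto\ker(a^\dagger)$ is order-reversing, and it is injective by (C). Its composition with the monotone map $k\mapsto k\top$ is the order-reversing bijection $k\mapsto k^\perp$. This proves the first claim. Moreover, $(k\top)^\dagger b=0$ if and only if $b$ factors through $k^\perp$, which holds if and only if $b\leq k^\perp\top$. Points are minimal because $I$ has only two states, and each nonzero state $k\top$ lies above a point $kp$. The last claim follows by orthomodularity.
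\end{proof}

For a state $a$, let $\neg a$ be its orthocomplement, let $k_a$ be a dagger kernel with $k_a\top=a$, and let $e_a=k_ak_a^\dagger$.

\begin{lemma}\label{projections}\leavevmode
\begin{enumerate}
\item $e_as=s$ if and only if $s\top\leq a$. Hence $b\mapsto k_ab$ is an isomorphism onto the interval $[0,a]$ that preserves and reflects orthogonality.
\item $e_ab=a\wedge(b\vee\neg a)$.
\item If $a$, $c$, $d$ are pairwise orthogonal, then $e_{a\vee d}\,e_{c\vee d}=e_d$.
\item Tensor products of dagger kernels are dagger kernels, and $e_{a\otimes b}=e_a\otimes e_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $s$ factors through $k_a$ if and only if $k_{\neg a}^\dagger s=0$. By \eqref{top}, this is equivalent to $s\top\perp\neg a$.

(2) We have $e_ab\leq a$. A state $c\leq a$ is fixed by $e_a$, so it is orthogonal to $e_ab$ if and only if it is orthogonal to $b$. Thus $a\wedge\neg(e_ab)=a\wedge\neg b$, and orthomodularity gives the formula.

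(3) The product maps $\top$ to $e_{a\vee d}(c\vee d)=d$. By (1), it equals $e_de_{a\vee d}e_{c\vee d}=e_d$.

(4) The functor $-\otimes Y$ is a right adjoint, so it preserves kernels, and $k\otimes m=(k\otimes\id)(\id\otimes m)$. Likewise, $\top_X^\dagger\otimes\top_Y^\dagger$ is a composition of two morphisms with zero kernel, so $\top_X\otimes\top_Y=\top_{X\otimes Y}$. Thus $(k_a\otimes k_b)\top=a\otimes b$.
\end{proof}

\section{The covering law}

The idea of the next proof is to let one copy of an object control a projection on a second copy. Compressing such a projection by a point produces an invertible morphism, and this is incompatible with a failure of the covering law.

\begin{theorem}\label{covering}
For each state $b$ and each point $p$ of an object $X$, the state $e_bp$ is a point or zero. Hence the adjoint of a dagger kernel takes each point to a point or to zero, and $\St(X)$ satisfies the covering law.
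\end{theorem}

\begin{proof}
For states $s$ and $t$ of $X$, define an endomorphism of $X\otimes X$ by
\[
E(s,t)=e_{(b\otimes s)\vee(\neg b\otimes t)}.
\]
By Lemma \ref{projections}(4), $E(s,s)=\id\otimes e_s$. By Lemma \ref{projections}(3),
\begin{equation}\label{control}
E(s,t)E(s',t')=E(s\wedge s',t\wedge t')
\end{equation}
whenever $s$ and $s'$ are comparable or orthogonal, and $t$ and $t'$ are too. Let $J=\id_X\otimes p$, and let $D(s,t)=J^\dagger E(s,t)J$. Since $p$ is a dagger kernel, $JJ^\dagger=E(p,p)=E(\top,p)E(p,\top)$, and $E(p,\top)J=J=E(\top,p)J$. Using \eqref{control} to commute factors, we calculate that
\begin{align*}
D(s,\top)D(\top,t)&=J^\dagger E(s,\top)E(\top,p)\,E(p,\top)E(\top,t)J\\
&=J^\dagger E(\top,p)E(s,\top)\,E(\top,t)E(p,\top)J=D(s,t).
\end{align*}
Taking adjoints, we also have $D(\top,t)D(s,\top)=D(s,t)$. If $s\not\perp p$, then the state $k_s^\dagger p$ is nonzero, so $p^\dagger e_sp=1$ and $D(s,s)=\id_X$. In this case, $D(s,\top)$ and $D(\top,s)$ are mutually inverse. Therefore $D(s,t)$ is invertible whenever neither $s$ nor $t$ is orthogonal to $p$.

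Suppose that $a=e_bp$ is neither a point nor zero. Then $a=a_0\vee a_1$ for nonzero orthogonal states $a_0$ and $a_1$. We have $e_ap=e_ae_bp=a$, so $p^\dagger a_i=p^\dagger e_aa_i=a^\dagger a_i=1$. Hence $D(a_0,a_1)$ is invertible. On the other hand, \eqref{control} gives
\[
E(a_0,a_1)(\id\otimes a_0)=E(a_0,a_1)E(a_0,a_0)(\id\otimes a_0)=E(a_0,0)(\id\otimes a_0)=e_b\otimes a_0,
\]
and similarly $E(a_0,a_1)(\id\otimes a_1)=e_{\neg b}\otimes a_1$. Therefore
\[
D(a_0,a_1)=J^\dagger E(a_0,a_1)E(a,a)J=J^\dagger E(a_0,a_1)(\id\otimes a)=e_b\vee e_{\neg b}.
\]
This morphism is idempotent and invertible, so it is $\id_X$. It follows that $a=e_bp\leq p$, which contradicts the minimality of $p$.

The second claim follows by Lemma \ref{projections}(1). Finally, if $p\not\leq c$, then $\neg c\wedge(p\vee c)=e_{\neg c}p$ is minimal, so $p\vee c$ covers $c$ by orthomodularity.
\end{proof}

\section{Indecomposable objects}\label{indecomposables}

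Names identify $\C(X,Y)$ with $\St(X^*\otimes Y)$. Thus each hom-set is an orthomodular lattice, with $r\perp s$ if and only if $\Tr(r^\dagger s)=0$, and each morphism is a join of orthogonal minimal morphisms.

\begin{lemma}\label{decomposition}
Each object is a dagger biproduct of indecomposable objects. An object $X$ is indecomposable if and only if $\id_X$ is minimal, that is, if and only if $\eta_X$ is a point.
\end{lemma}

\begin{proof}
Let $e,f\leq\id_X$ be orthogonal. Then $g=e^\dagger f\leq\id_X$ satisfies $\Tr(g^\dagger g)\leq\Tr(g)=0$, so $e^\dagger f=0$. Now take $f=\id_X\wedge\neg e$. We find that $e^\dagger=e^\dagger(e\vee f)=e^\dagger e$, so $e=e^\dagger=e^2$, and likewise for $f$. Let $a=e\top$. Then $e_ae=e$. Also $fk_a\top=fe\top=0$, so $k_a=ek_a$. Hence $e_a=ee_a=(e_ae)^\dagger=e$.

Write $\id_X$ as a join of orthogonal minimal morphisms. By the above, they have the form $k_jk_j^\dagger$ for dagger kernels $k_j\colon X_j\to X$, with $k_i^\dagger k_j=0$ for $i\neq j$. Since $\bigvee_jk_jk_j^\dagger=\id_X$, the object $X$ is a dagger biproduct of the $X_j$. Each $\id_{X_j}$ is minimal because $r\mapsto k_jrk_j^\dagger$ is an order embedding. If $X$ is indecomposable, then there is exactly one summand, so $\id_X$ is minimal. Conversely, a decomposition into two nonzero summands gives $0<\iota_1\iota_1^\dagger<\id_X$.
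\end{proof}

\begin{lemma}\label{pure}
Indecomposable objects are closed under tensor products, duals, and the nonzero domains of dagger kernels. Among indecomposable objects, dagger kernels are minimal, adjoints and tensor products of minimal morphisms are minimal, and compositions of minimal morphisms are minimal or zero.
\end{lemma}

\begin{proof}
Adjunction and transposition are order isomorphisms. Up to an isomorphism, $\name{r\otimes s}$ is $\name r\otimes\name s$, and a tensor product of points is a point. This proves the claims about adjoints, duals and tensor products. Let $Y$ be indecomposable, so that $\eta_Y$ and $\varepsilon_Y^\dagger$ are points. For minimal $r\colon X\to Y$ and $s\colon Y\to Z$, the state $\name{sr}=(\id\otimes\varepsilon_Y\otimes\id)(\name r\otimes\name s)$ is a point or zero by Theorem \ref{covering}. For a nonzero dagger kernel $k\colon A\to Y$, the state $\name{k^\dagger}=(\id\otimes k^\dagger)\eta_Y$ is a point for the same reason. So $k^\dagger$, $k$ and $\id_A=k^\dagger k$ are minimal.
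\end{proof}

\begin{lemma}\label{irreducible}
If $X$ is indecomposable, then the center of $\St(X)$ is $\{0,\top\}$.
\end{lemma}

\begin{proof}
If $a$ is central, then each point lies below $a$ or below $\neg a$. By (D), $e_a\vee e_{\neg a}=\id_X$. Since $\id_X$ is minimal, $e_a$ is $0$ or $\id_X$.
\end{proof}

Thus Theorem \ref{piron} applies to $\St(X)$ whenever $X$ is indecomposable and has four orthogonal points.

\section{Coordinates}\label{coordinates}

Let $\A$ be the class of indecomposable objects $X$ such that $\top_X$ is a finite join of points. By the covering law, $\St(X)$ then has finite height, the \emph{rank} of $X$, and a join of $n$ orthogonal points has height $n$. The class $\A$ is closed under the operations of Lemma \ref{pure}. Rank is multiplicative under $\otimes$, and it is preserved by duals.

In this section, we assume that some indecomposable object has two orthogonal points. Their join provides an object $Q\in\A$ of rank two. Let $T=Q\otimes Q$.

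\begin{definition}
A \emph{chart} of $X\in\A$ is a left vector space $V$ over a division ring, together with a lattice isomorphism $\Sub(V)\to\St(X)$, written $M\mapsto[M]$. We write $[v]$ for the image of the span of $v$. Given charts of $X$ and $Y$ over the same field, a linear map $f$ \emph{represents} $r\colon X\to Y$ if $r[v]=[fv]$ for all $v$.
\end{definition}

Each object of rank at least four has a chart, by Theorem \ref{piron}. A representing map is unique up to a nonzero scalar, by Lemma \ref{rigid}(4). The next lemma is a form of the classical fact that reguli exist only over commutative fields.

\begin{lemma}\label{segre}
Let $X,Y\in\A$ have rank at least two, with points $x_0$ and $y_0$, and let $U$ be a chart of $X\otimes Y$ over $K$. Let $V,W\leq U$ correspond to $\top\otimes y_0$ and $x_0\otimes\top$, and regard them as charts of $X$ and $Y$ through $a\mapsto a\otimes y_0$ and $b\mapsto x_0\otimes b$. Then $K$ is commutative, and there is a linear bijection $\mu\colon V\otimes W\to U$ with $[\mu(v\otimes w)]=[v]\otimes[w]$.
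\end{lemma}

\begin{proof}
For $b\in\St(Y)$, let $U(b)\leq U$ correspond to $\top\otimes b$. The map $b\mapsto U(b)$ preserves joins, and $\dim U(b)$ is $\dim V$ times the height of $b$. Hence it takes independent points to independent subspaces. Choose a basis $w_0,\dots,w_m$ of $W$ such that $w_0\in V\cap W$. Let $y_j=[w_j]$, and for $j\geq1$, let $y_j'=[w_0+w_j]$. Then $U=\bigoplus_jU(y_j)$ and $V=U(y_0)$.

Within $V\oplus U(y_j)$, the subspace $U(y_j')$ is a complement of each summand. So it equals $\{v+t_jv\mid v\in V\}$ for a linear bijection $t_j\colon V\to U(y_j)$. Since it contains $w_0+w_j$, we have $t_jw_0=w_j$. Let $0\neq v\in V$, and let $x=[v]\in\St(X)$. The line $x\otimes y_j'$ lies in this graph and in $(x\otimes y_0)\vee(x\otimes y_j)$, so $t_jv$ spans $x\otimes y_j$. Put $t_0=\id_V$.

Now let $w=\sum_jc_jw_j$, with $c_i=1$ for some $i$, and let $y=[w]$. Then $U(y)$ is a complement of $\bigoplus_{j\neq i}U(y_j)$. So it equals $\{\sum_jt_js_jv\mid v\in V\}$ for linear maps $s_j\colon V\to V$ with $s_i=\id$. The line $x\otimes y$ lies in $U(y)$ and in $\bigvee_jx\otimes y_j=\bigoplus_jKt_jv$. It is therefore spanned by $\sum_jt_js_jv$, and $s_jv\in Kv$ for each $j$. As $v$ was arbitrary, Lemma \ref{rigid}(1) shows that $s_j$ is multiplication by a central scalar. Since $w\in U(y)$, we have $s_jw_0=c_jw_0$, so this scalar is $c_j$. Each element of $K$ occurs as some such $c_j$ because $m\geq1$. Hence $K$ is commutative, and we can define $\mu(v\otimes w_j)=t_jv$.
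\end{proof}

Fix a chart $V_T$ of $T$ over $K$. By Lemma \ref{segre}, $K$ is a field.

\begin{proposition}\label{charts}
There are charts $V_X$ over $K$, for $X\in\A$, with $V_I=K$, such that
\begin{enumerate}
\item $V_X\otimes V_T$ is a chart of $X\otimes T$ in such a way that $[v\otimes t]=[v]\otimes[t]$;
\item each dagger kernel between objects of $\A$ is represented by a linear injection;
\item there are linear bijections $\mu\colon V_X\otimes V_Y\to V_{X\otimes Y}$ with $[\mu(v\otimes w)]=[v]\otimes[w]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $X$ has rank one, then its point is unitary, and we take $V_X=K$. Otherwise, apply Lemma \ref{segre} to any chart of $X\otimes T$, obtaining charts $V$ of $X$ and $W$ of $T$ over some field. By Theorem \ref{ftpg}, there is a semilinear bijection $W\to V_T$ that is compatible with the charts. Identify the two fields by its field isomorphism, and take $V_X=V$. For $X=T$, this shows that $V_T$ itself satisfies (1), so we keep it.

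(2) Let $k\colon A\to X$ be a dagger kernel, with $k\top=[M]$. The dagger kernel $k\otimes\id_T$ induces an isomorphism $\Sub(V_A\otimes V_T)\to\Sub(M\otimes V_T)$, which comes from a semilinear bijection $g$. Let $v\neq0$, and write $k[v]=[v']$. The maps $t\mapsto g(v\otimes t)$ and $t\mapsto v'\otimes t$ agree on lines, so $g$ is linear by Lemma \ref{rigid}(2). For a fixed $t\neq0$, the equation $g(v\otimes t)=f(v)\otimes t$ defines a linear injection $f$ that represents $k$.

(3) If $X$ has rank one, with point $x$, then apply (2) to the unitary $x\otimes\id_Y$. Argue similarly if $Y$ has rank one. Otherwise, apply Lemma \ref{segre} to $U=V_{X\otimes Y}$. By (2), the dagger kernels $\id\otimes y_0$ and $x_0\otimes\id$ yield linear bijections $V_X\to V$ and $V_Y\to W$ that are compatible with the charts.
\end{proof}

\begin{proposition}\label{functor}
For $X,Y\in\A$, there are lattice isomorphisms $\Phi\colon\C(X,Y)\to\Sub(L(V_X,V_Y))$ that take each minimal morphism to the span of a map that represents it. They preserve identities and composition. Modulo the maps $\mu$, they also preserve tensor products, associators, unitors and braidings.
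\end{proposition}

\begin{proof}
Let $k\colon A\to X$ be a dagger kernel that is represented by $f$. Write $k\top=[M]$ and $\neg[M]=[N]$, and let $\pi$ be the projection onto $M$ along $N$. By Lemma \ref{projections}(2), $kk^\dagger[v]=[M]\wedge([v]\vee[N])=[\pi v]$. So $f^{-1}\pi$ represents $k^\dagger$.

Suppose that $f$, $g$ and $h$ represent $r$, $s$ and $r\otimes s$. Then $h\mu(v\otimes w)$ and $\mu(fv\otimes gw)$ both correspond to $r[v]\otimes s[w]$, so $h\mu$ is proportional to $\mu(f\otimes g)$ by Lemma \ref{rigid}(4). The associators, unitors and braidings are unitary, so they are representable. By the same comparison on product vectors, they are represented by their usual linear counterparts, modulo $\mu$.

The counit $\varepsilon_X$ is the adjoint of a point, so it is represented by a bilinear form $\beta$ on $V_X\times V_{X^*}$. For each point $x$, the morphism $\varepsilon_X(x\otimes\id)$ is the transpose of $x$, which is nonzero. The two spaces have the same dimension, so $\beta$ is nondegenerate. Hence $\theta(\varphi\otimes w)(v)=\beta(v,\varphi)w$ defines a linear bijection $\theta\colon V_{X^*}\otimes V_Y\to L(V_X,V_Y)$. Let $\Phi$ be the composition
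\[
\C(X,Y)\cong\St(X^*\otimes Y)\cong\Sub(V_{X^*}\otimes V_Y)\cong\Sub(L(V_X,V_Y)).
\]
Let $r$ be minimal, with $\name r=[\mu z]$. The morphism $\varepsilon_X\otimes\id_Y$ is the adjoint of a dagger kernel, so by the preceding paragraphs, it is represented by $\beta\otimes1$. Thus
\[
r[v]=(\varepsilon_X\otimes\id_Y)([v]\otimes[\mu z])=[\theta(z)v].
\]
So $r$ is represented by $\theta(z)$, which spans $\Phi(r)$. Representing maps compose. By Lemma \ref{pure}, $\Phi$ therefore preserves compositions and tensor products of minimal morphisms. The general case follows by taking joins.
\end{proof}

\begin{proposition}\label{forms}
There are an involution on $K$, a set $P\subseteq K$, and Hermitian forms on the spaces $V_X$ such that
\begin{enumerate}
\item $[v]\perp[w]$ if and only if $\ip vw=0$;
\item $\Phi(r^\dagger)=\Phi(r)^\dagger$, and each $\mu^\dagger\mu$ is a nonzero scalar;
\item $(K,P)$ is a preordered field, each $V_X$ is an inner product space, and each nonzero inner product space is similar to some $V_X$.
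\end{enumerate}
\end{proposition}

Here, two Hermitian spaces are \emph{similar} if there is a linear bijection $f$ between them such that $f^\dagger f$ is a scalar.

\begin{proof}
(1) By Theorems \ref{piron} and \ref{ftpg}, each of the charts $V_T$ and $V_X\otimes V_T$ carries an anisotropic Hermitian form, for some involution of $K$, that represents orthogonality. Restricting the second form to $v\otimes V_T$, for $v\neq0$, we find by Lemma \ref{rigid}(3) that the two involutions agree. Restricting it to $V_X\otimes t$, for $t\neq0$, we obtain a form on $V_X$ that satisfies (1). We rescale this form so that $\ip vv=1$ for some $v$.

(2) If $f$ and $g$ represent $r$ and $r^\dagger$, then $\ip w{fv}=0$ if and only if $\ip{gw}v=0$. So $g$ and $f^\dagger$ agree on lines and are proportional. This proves the first claim for minimal $r$, and hence for all $r$. For points, $(x\otimes y)^\dagger(x'\otimes y')=(x^\dagger x')(y^\dagger y')$. Thus $\ip{\mu(v\otimes w)}{\mu(v'\otimes w')}$ and $\ip v{v'}\ip w{w'}$ vanish together. They are multilinear on $\overline{V_X}\times\overline{V_Y}\times V_X\times V_Y$, so they are proportional by Lemma \ref{rigid}(4).

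(3) Let $P$ consist of $0$ and of all ratios $\ip vv/\ip ww$, for nonzero vectors $v$ and $w$ in a common $V_X$. It contains each $\bar\lambda\lambda$ and each value $\ip vv$. Call a Hermitian space \emph{realized} if it is similar to some $V_X$. By (2), realized spaces are closed under tensor products. They are closed under nonzero subspaces because a map $f$ that represents a dagger kernel has $f^\dagger f$ scalar. The space $V_Q$ is similar to some $\langle1,c\rangle$, whose tensor square contains $\langle c,c\rangle$. So $\langle1,1\rangle$ is realized. If $a=\ip vv/\ip ww$ in $V_X$, then $w\otimes(1,0)$ and $v\otimes(0,1)$ span a subspace of $V_X\otimes\langle1,1\rangle$ that is similar to $\langle1,a\rangle$. Thus, for nonzero $a,b\in P$, the space $\langle1,a\rangle\otimes\langle1,b\rangle=\langle1,a,b,ab\rangle$ is realized. It follows that $ab\in P$ and that $0\neq a+b\in P$. In particular, $-1\notin P$. Finally, each inner product space $\langle a_1,\dots,a_n\rangle$ is a subspace of $\bigotimes_i\langle1,a_i\rangle$.
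\end{proof}

\section{Finiteness of atoms}\label{finite}

\begin{theorem}\label{rank}
Each indecomposable object belongs to $\A$.
\end{theorem}

The last step of the proof is a reflection argument that is familiar from the proof of Sol\`er's theorem \cite{So,Ho}.

\begin{proof}
Otherwise, some indecomposable object $X$ has an infinite sequence $x_0,x_1,\dots$ of orthogonal points. In particular, section \ref{coordinates} applies. By Theorem \ref{piron}, we can identify $\C(X,X)\cong\St(X^*\otimes X)$ with the lattice of closed subspaces of a Hermitian space $U$ over a division ring. We write its form as $(\,\cdot\,,\,\cdot\,)$, linear in the first variable. The minimal morphism $\id_X$ is spanned by a vector $u$. The morphisms $x_ix_i^\dagger$ are minimal and pairwise orthogonal, and they are not orthogonal to $\id_X$. So the orthogonal projections $u_i$ of $u$ onto these lines are nonzero and pairwise orthogonal.

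We claim that $(u_i,u_i)=(u_j,u_j)$ for $i\neq j$. Let $k\colon A\to X$ be the dagger kernel of the state $x_i\vee x_j$, so that $A\in\A$ has rank two. On names, the map $r\mapsto krk^\dagger$ is composition with the dagger kernel $(k^\dagger)^*\otimes k$. It therefore identifies $\C(A,A)\cong\Sub(L(V_A,V_A))$ with the subspace lattice of a four-dimensional subspace of $U$. By Theorem \ref{ftpg}, this identification comes from a semilinear map $g$. In particular, $U$ has characteristic zero. Let $\pi_i$ and $\pi_j$ be the orthogonal projections of $V_A$ onto the lines $k^\dagger x_i$ and $k^\dagger x_j$. Then $g_i=g(\pi_i)$ spans $x_ix_i^\dagger$, the vector $g_j=g(\pi_j)$ spans $x_jx_j^\dagger$, and $g_i+g_j=g(1)$ spans $kk^\dagger$.

In an orthogonal basis, we have
\[
\pi_i-\pi_j=\tfrac12\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+\tfrac12\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
Both terms have rank one and square zero. So each spans a morphism $qp^\dagger$, for orthogonal points $p$ and $q$, whose trace is $p^\dagger q=0$. Hence the morphism $z$ that is spanned by $\pi_i-\pi_j$ has trace zero, and $kzk^\dagger$ is orthogonal to both $\id_X$ and $kk^\dagger$. Thus $g_i-g_j$ is orthogonal to both $u$ and $g_i+g_j$. In other words, $(u,g_i)=(u,g_j)$ and $(g_i,g_i)=(g_j,g_j)$. It follows that $u_i=\lambda g_i$ and $u_j=\lambda g_j$ for the same $\lambda$, which proves the claim. Let $c=(u_i,u_i)=(u,u_i)\neq0$.

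For $S\subseteq\NN$, let $u^S$ be the projection of $u$ onto $M_S=\{u_i\mid i\in S\}^{\perp\perp}$, and let $\nu(S)=(u^S,u^S)$. Let $\sigma\colon S\to S'$ be a bijection between disjoint sets, and let $N=\{u_i-u_{\sigma(i)}\mid i\in S\}^{\perp\perp}$. The vector $u^S+u^{S'}$ is orthogonal to $N$. Write $u^S-u^{S'}=n+m$, with $n\in N$ and $m\in N^\perp$. Both $u^S-u^{S'}$ and $n$ are orthogonal to each $u_i+u_{\sigma(i)}$. So $m$ is orthogonal to each $u_i\pm u_{\sigma(i)}$, and hence to $M_{S\cup S'}$, which contains it. Thus $m=0$, and
\[
\nu(S)-\nu(S')=(u^S+u^{S'},u^S-u^{S'})=0.
\]
Let $S'$ be the set of odd numbers, and let $S$ be the set of positive even numbers. Then $\nu(S)=\nu(S')=\nu(S\cup\{0\})=\nu(S)+c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}(1)]
One direction is Proposition \ref{sound}. For the other, use Lemma \ref{decomposition} to choose a decomposition $(\iota_j\colon X_j\to X)$ of each object into indecomposable objects, trivially for the indecomposable objects themselves. Each morphism $r$ is determined by its matrix $(\iota_i^\dagger r\iota_j)$, each matrix occurs, and composition is matrix multiplication.

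Suppose first that no indecomposable object has two orthogonal points. Then each is unitarily isomorphic to $I$, and the entries of our matrices are $0$ or $1$. So $\C$ is equivalent to $\Rel$.

Otherwise, section \ref{coordinates} applies to all indecomposable objects, by Theorem \ref{rank}. Define $\Phi(X)=(V_{X_j})$ and $\Phi(r)_{ij}=\Phi(\iota_i^\dagger r\iota_j)$. By Propositions \ref{functor} and \ref{forms}, this is a full and faithful dagger functor to $\qRel(K,P)$. A similarity spans a unitary morphism, so $\Phi$ reaches each object up to a unitary, by Proposition \ref{forms}(3) and axiom (A). The morphisms $\iota_i\otimes\iota_j$ make $X\otimes Y$ a dagger biproduct of the objects $X_i\otimes Y_j$. Hence there is a unique unitary $\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes Y)$ that restricts to $\Phi(\iota_i\otimes\iota_j)\circ K\mu$ on each atom. Its naturality and coherence can be checked on atoms, where they hold by Proposition \ref{functor}.

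For uniqueness, let $\Psi\colon\qRel(K,P)\to\qRel(K',P')$ be an equivalence. For each inner product space $V$ of dimension at least three, $\Psi$ induces an isomorphism $\Sub(V)\to\Sub(\Psi V)$ that preserves orthogonality. It comes from a semilinear bijection, with field isomorphism $\varphi_V$. The functor $\Psi$ takes an inclusion $V\leq W$ to a minimal morphism, which is spanned by a linear injection, so $\varphi_V=\varphi_W$ by Lemma \ref{rigid}(2). Any two spaces lie in their orthogonal sum, so $\varphi=\varphi_V$ does not depend on $V$. By Lemma \ref{rigid}(3), $\varphi$ preserves the involution and the ratios $\ip vv/\ip ww$. Taking $V=\langle1,1,a\rangle$, we obtain $\varphi(P)\subseteq P'$, and equality follows by symmetry.
\end{proof}

\section{Compactness and the real numbers}\label{compactness}

In $\qRel(K,P)$, axiom (E) concerns systems of equations $B(x_i,x_j)=0$, where the unknowns $x_j$ are nonzero vectors in inner product spaces, each $B$ is sesquilinear, and $i=j$ is allowed. It asserts that such a system is solvable if its restriction to each finite set of unknowns is solvable.

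Let $F$ be the field of self-adjoint elements of $K$, and let $\Sigma_m\subseteq P$ be the set of sums of $m$ squares in $F$. Let $\Delta=\{t\in F\mid1-t^2\in\Sigma_8\}$. By Lagrange's theorem, $\Delta$ contains each rational number in $[0,1]$. A \emph{condition} on scalar unknowns $(t_\alpha)$ is a statement $g(t_\alpha,t_\beta)\in\Sigma_m$, where $g$ is a polynomial over $F$ of degree at most two.

\begin{lemma}\label{conditions}
Assume that $\qRel(K,P)$ satisfies \textup{(E)}. A set of conditions has a solution in $\Delta$ if each of its finite subsets does.
\end{lemma}

\begin{proof}
For each condition $\gamma$, say $g(t_\alpha,t_\beta)\in\Sigma_m$, take an unknown vector
\[
x_\gamma=(h,y,y',z_1,\dots,z_m,w_1,\dots,w_8,w_1',\dots,w_8')\in\langle1,\dots,1\rangle.
\]
Obtain $\tilde g$ from $g(t,t')$ by replacing $1,t,t',t^2,tt',t'^2$ with $\bar hh,\bar hy,\bar hy',\bar yy,\bar yy',\bar y'y'$. Impose the equation $\bar hc=\bar ch$ for each coordinate $c$ of $x_\gamma$, and the equations
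\[
\bar hh=\bar yy+\sum_l\bar w_lw_l,\qquad\bar hh=\bar y'y'+\sum_l\bar w_l'w_l',\qquad\tilde g=\sum_l\bar z_lz_l.
\]
If $h=0$, then these force $x_\gamma=0$. So in a nonzero solution, each $c/h$ is defined and lies in $F$, and $(y/h,y'/h)$ is a solution of $\gamma$ in $\Delta$. Conversely, each solution of $\gamma$ in $\Delta$ arises in this way. For any two occurrences of the same scalar unknown, in conditions $\gamma$ and $\delta$, impose $\bar h_\gamma y_\delta=\bar y_\gamma h_\delta$, with primes as appropriate. This equation says that the two occurrences receive the same value. Now apply (E).
\end{proof}

We use Landau's theorem that each polynomial in $\QQ[S]$ that is nonnegative on $\RR$ is a sum of eight squares in $\QQ[S]$ \cite{La}.

\begin{theorem}\label{reals}
The category $\qRel(K,P)$ satisfies \textup{(E)} if and only if $(K,P)$ is isomorphic to $(\RR,\RR_+)$ or to $(\CC,\RR_+)$, with complex conjugation.
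\end{theorem}

\begin{proof}
Over $\RR$ and $\CC$, the lines in each atom form a compact space, and the equations of (E) define closed sets. So (E) follows from Tychonoff's theorem. Conversely, assume (E). Below, $q$ ranges over the positive rational numbers.

\emph{Step 1. If $\epsilon\in F$ satisfies $q+\epsilon\in\Sigma_8$ and $q-\epsilon\in\Sigma_8$ for all $q$, then $\epsilon=0$.} Take a set of unknowns of larger cardinality than $F$, and impose both conditions $(t_\alpha-t_\beta)^2\pm\epsilon\in\Sigma_8$ for all $\alpha\neq\beta$. Finitely many of these are solved by distinct rationals in $[0,1]$. By Lemma \ref{conditions}, there is a solution, and it must have $t_\alpha=t_\beta$ for some $\alpha\neq\beta$. So $\epsilon\in P\cap-P=\{0\}$.

Now fix a nonzero $s\in F$, and let $x=2s/(1+s^2)$. If $g$ is a rational polynomial of degree $d$ that is nonnegative on $[-1,1]$, then $g(x)\in\Sigma_8$. This follows from Landau's theorem, applied to $(1+S^2)^{2d}g(2S/(1+S^2))$.

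\emph{Step 2. If $g$ is a rational polynomial with $|g|\leq1$ on $[-1,1]$, then $q+g(x)\in\Sigma_8$ for all $q$, or $q-g(x)\in\Sigma_8$ for all $q$.} On a single unknown $t$, impose the conditions $q+t\in\Sigma_8$ and $q\pm(t^2-g(x)^2)\in\Sigma_8$, for all $q$ and both signs. Finitely many of these are solved by $t=f(x)\in\Delta$, where $f$ is a rational polynomial that is bounded by $1$ and sufficiently close to $|g|$ on $[-1,1]$. So there is a solution $t$. By Step 1, $t^2=g(x)^2$, and hence $t=\pm g(x)$.

\emph{Step 3. Either $s\in\Sigma_8$ or $-s\in\Sigma_8$.} By Step 2, we may replace $s$ with $-s$ if necessary so that $q+x\in\Sigma_8$ for all $q$. By Step 1, there is a rational $q_0>0$ with $q_0-x\notin\Sigma_8$, and necessarily $q_0<1$. Apply Step 2 to the polynomial $g(\tau)=(2\tau-q_0)/4$, with $q=q_0/4$. We find that $x/2\in\Sigma_8$ or $(q_0-x)/2\in\Sigma_8$. The two-square identity shows that $\Sigma_8$ is closed under multiplication by sums of two squares, such as $2$ and $1+s^2$. So the second alternative is impossible, and $s=(1+s^2)x/2\in\Sigma_8$.

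Thus $F=\Sigma_8\cup-\Sigma_8$. Since $\Sigma_8\subseteq P$ and $P\cap-P=\{0\}$, we conclude that $P=\Sigma_8$ is the positive cone of a total order on $F$. This order is Archimedean by Step 1, so we may regard $F$ as an ordered subfield of $\RR$. Let $\lambda\in(0,1)$ be real, and impose the conditions $t-a\in\Sigma_8$ and $b-t\in\Sigma_8$, for all rationals $a<\lambda<b$. Finitely many of them have a rational solution in $[0,1]$, so $\lambda\in F$ by Lemma \ref{conditions}. Therefore $F=\RR$ and $P=\RR_+$. Finally, $K$ is $F$ or a quadratic extension of $F$.
\end{proof}

Axiom (E) holds trivially in $\Rel$, whose indecomposable objects are the singletons. Hence Theorem \ref{classification}(2) follows from Theorem \ref{classification}(1) and Theorem \ref{reals}.

\section{Independence of the axioms}\label{independence}

\begin{proof}[Proof of Theorem \ref{main}]
An automorphism of a single atom is minimal because the identity is, so it is spanned by an invertible operator. Such an operator has an eigenvector over $\CC$, so $\qRel$ satisfies (F). The second clause of (F) fails in $\Rel$, and it fails if $I=0$, since all objects are then zero. The first clause fails in $\qRel(\RR,\RR_+)$, for a rotation of the plane by a right angle. So the characterization follows from Theorem \ref{classification}(2).

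For each axiom, we exhibit a dagger compact category in which only that axiom fails. In each example, the indecomposable objects are the single atoms. Except where noted, the other axioms are verified as in Proposition \ref{sound}, by Tychonoff's theorem, and by the existence of eigenvectors.

(A) Take the full subcategory of $\qRel$ on the quantum sets with finitely many atoms. No object has infinitely many orthogonal points, so there is no dagger biproduct of infinitely many copies of $I$.

(B) Take the full subcategory of $\qRel$ on the quantum sets whose atoms have dimensions that are powers of two. The points are unchanged: each point $p$ of $\qRel$ is the kernel of the endomorphism $e_{\neg p}$, and a kernel with domain $I$ has only one nonzero state factoring through it, so it is a line. A kernel of a nonzero functional on $\CC^4$ would have the state lattice $\Sub(\CC^3)$, and no object here has that state lattice.

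(C) Keep the objects of $\qRel$, but let a morphism assign to each pair of atoms an arbitrary \emph{set of lines} of operators. Define all operations elementwise, discarding zero products. The structural morphisms, dagger kernels and points are as in $\qRel$, with each line regarded as a singleton. Any two sets of two or more lines in $(\CC^2)^*$ have the same kernel, so (C) fails.

(D) Let the atoms be nonzero finite-dimensional Hilbert spaces with orthogonal $\mathbb Z$-gradings, and let morphisms consist of graded subspaces of operators, with the usual braiding. The kernels of Proposition \ref{sound} are graded. The points are the homogeneous lines, which form a compact space in each atom. An automorphism of an atom is spanned by an invertible homogeneous operator. This operator has degree zero by finite-dimensionality, so it has a homogeneous eigenvector. If $\CC^2$ is graded in degrees $0$ and $1$, then the space of diagonal matrices fixes both of its points, so (D) fails.

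(E) Take $\qRel(K,P)$, where $K\subseteq\CC$ is the field of algebraic numbers, with complex conjugation, and $P=K\cap\RR_+$. Axiom (F) holds because $K$ is algebraically closed, and (E) fails by Theorem \ref{reals}.

(F) Take $\Rel$ or $\qRel(\RR,\RR_+)$.
\end{proof}

\appendix

\section{Projective geometry}

The first theorem is due to Birkhoff and von Neumann, Piron, and Amemiya and Araki; see \cite[Theorem 34.5]{MM} or \cite{SV}. The second is the fundamental theorem of projective geometry \cite[chapter III]{Ba}.

\begin{theorem}\label{piron}
Let $\Lambda$ be a complete orthomodular lattice with trivial center in which each element is a join of minimal elements. Assume the covering law: $a\vee p$ covers $a$ whenever $p$ is minimal and $p\not\leq a$. If $\Lambda$ has four orthogonal minimal elements, then it is isomorphic, as an ortholattice, to the lattice of closed subspaces $M=M^{\perp\perp}$ of a vector space $U$ over a division ring with involution, for an anisotropic Hermitian form. Furthermore, $U=M\oplus M^\perp$ for each closed $M$, and each finite-dimensional subspace is closed.
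\end{theorem}

\begin{theorem}\label{ftpg}
If $V$ and $W$ are vector spaces of finite dimension at least three over division rings, then each lattice isomorphism $\Sub(V)\to\Sub(W)$ is induced by a semilinear bijection.
\end{theorem}

We say that two maps into a vector space \emph{agree on lines} if their values at each argument span the same subspace.

\begin{lemma}\label{rigid}
Let $V$ be a vector space of dimension at least two over $K$, where $K$ is a division ring in \textup{(1)} and a field otherwise.
\begin{enumerate}
\item An additive map $s\colon V\to V$ with $s(v)\in Kv$ for all $v$ is multiplication by a scalar. This scalar is central if $s$ is linear.
\item Two injective semilinear maps on $V$ that agree on lines are proportional and have the same field isomorphism.
\item Two anisotropic Hermitian forms on $V$ with the same orthogonality relation have the same involution and are proportional.
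\item Two multilinear maps $B,B'\colon V_1\times\dots\times V_n\to W$ that agree on lines are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $s(v)=\lambda_vv$. For independent $v$ and $w$, additivity gives $\lambda_v=\lambda_{v+w}=\lambda_w$. Two dependent nonzero vectors are both independent of some third vector, so $\lambda_v$ is a constant $\lambda$. Linearity means that $\lambda\kappa=\kappa\lambda$ for all $\kappa$.

(2) If the maps are $f$ and $g$, then they have the same range. By (1), $g^{-1}f$ is a scalar, and hence linear.

(3) Apply (2) to the two maps $v\mapsto\ip v{\cdot}$ from $V$ to its dual.

(4) For $n=1$, the two maps have the same kernel, and the claim follows from (2) on the quotient, or trivially if the quotient has dimension at most one. Hence, on the set of tuples where $B'$ is nonzero, the ratio $B/B'$ does not change when one coordinate is changed. Let $v$ and $v'$ be two such tuples. A vector space is not a union of two proper subspaces. So we can successively choose $z_1,\dots,z_n$ such that $B'$ is nonzero on $(z_1,\dots,z_i,v_{i+1},\dots,v_n)$ and on $(z_1,\dots,z_i,v'_{i+1},\dots,v'_n)$ for each $i$. The ratios at $v$ and at $v'$ both equal the ratio at $z$.
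\end{proof}

\end{document}
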